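\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\title[Normal continued fractions from multiplicative structure]{Continued fraction normal numbers from multiplicative functions and sparse product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hh}{\operatorname{ht}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Vandehey proved that a sufficiently dense sequence of rationals yields a continued fraction normal number when its expansions are written one after another. We show that multiplicative structure can take the place of density. His criterion extends from the fractions $a/b$ to the fractions $u(a)/v(b)$, for all multiplicative functions $u,v$ of polynomial growth that take no value too often on the primes. Among the resulting constructions is the one given by the values of $\varphi(n)/n$:
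\[
\frac12,\ \frac23,\ \frac12,\ \frac45,\ \frac13,\ \frac67,\ \cdots.
\]
We also prove that long products and quotients of integers drawn from arbitrary subsets of $[1,H]$ of size $H^\alpha$ have nearly the expected digit frequencies, with a power saving in the exceptional set.
\end{abstract}

\maketitle

\section{Introduction}

A real number is normal to base $10$ when each block of $k$ digits has limiting frequency $10^{-k}$ in its decimal expansion. The best known examples are built by concatenation. Champernowne \cite{Champernowne} used all the positive integers, and Copeland and Erd\H{o}s \cite{CE} showed that any set with $x^{1-o(1)}$ elements up to $x$ will do. Sparser sets need some structure: Besicovitch \cite{Besicovitch} treated the squares, and Davenport and Erd\H{o}s \cite{DE} the values of a polynomial. Pollack and Vandehey \cite{PV} treated multiplicative functions such as $\varphi$ and $\sigma$.

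We study the corresponding questions for continued fractions, written $x=\langle a_0;a_1,a_2,\dots\rangle$. For a string $s$ of positive integers, let $C_s$ be the set of $x\in[0,1)$ whose digits $a_1,a_2,\dots$ begin with $s$. Let $\mu$ be the Gauss measure, with density $1/((1+x)\log2)$. A number is \emph{CF-normal} if every string $s$ occurs among its digits with limiting frequency $\mu(C_s)$.

For a positive rational $z$ we use the shorter of its two expansions, and we never count $a_0$ as a digit. We write $L(z)$ for the number of digits and $A_s(z)$ for the number of occurrences of $s$. To \emph{concatenate} a sequence of rationals is to write down their digits in order. The \emph{height} of a reduced fraction is $\hh(a/b)=ab$. We list the reduced fractions in $(0,1)$ by denominator and then by numerator:
\[
r_1=\frac12,\quad r_2=\frac13,\quad r_3=\frac23,\quad r_4=\frac14,\quad r_5=\frac34,\quad\cdots.
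\]
For a subsequence $R$, let $R(m)$ be the set of its terms with denominator at most $m$.

The analogue of Champernowne's number is due to Adler, Keane, and Smorodinsky \cite{AKS}. Vandehey \cite[Theorem 1.1]{V} found a general criterion. Under two regularity conditions on the lengths, concatenating $r_{f(1)},r_{f(2)},\dots$ gives a CF-normal number if $f^{-1}(S)$ has density $0$ for every set $S$ with $O(x/\log x)$ elements up to $x$. David, Kim, Mor, and Shapira \cite{DKMS}, building on \cite{DS}, later bounded the number of fractions with atypical digits with a power saving, even for a fixed denominator. With their estimate, Vandehey's argument applies to every $R$ with $|R(m)|=m^{2-o(1)}$. No condition on size alone can lower the exponent $2$, because of the fractions with bounded digits (see \cite[\S1.4]{DKMS}).

In this paper we reach sequences whose exponent is arbitrarily close to $0$. Call a multiplicative function $u:\mathbb{N}\to\mathbb{Q}_{>0}$ \emph{admissible} if there is a constant $C\ge1$ such that
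\[
\hh(u(n))\le n^C\qquad\text{and}\qquad \#\{p\le x \text{ prime}:u(p)=r\}\le Cx^{1-1/C}
\]
for all $n$, $x$ and $r$. Examples are $n^k$, $\varphi(n)$, $\varphi(n)/n$, and the divisor sums $\sigma_k(n)$, for $k\ge1$.

\begin{thm}\label{thm:main}
Let $u$ and $v$ be admissible, and put $F(a/b)=u(a)/v(b)$ for $a/b$ in lowest terms. There is an $\eta=\eta(u,v)>0$ with the following property.

Let $f:\mathbb{N}\to\mathbb{N}$ and $L_n=L(F(r_{f(n)}))$. Assume that
\begin{equation}\label{eq:length}
N\cdot\max_{n\le N}\log f(n)=O\Big(\sum_{n\le N}L_n\Big),
\end{equation}
and that $f^{-1}(S)$ has density $0$ whenever $\#\{n\in S:n\le x\}=O(x/(\log x)^\eta)$. Then the concatenation of $F(r_{f(1)}),F(r_{f(2)}),\dots$ is CF-normal. Moreover:
\begin{enumerate}
\item[(a)] if every prime $p$ divides $\hh(u(p))$ and $\hh(v(p))$, then any $\eta<2$ may be used;
\item[(b)] if $F(r)=r^k$ with $k\ge1$, then \eqref{eq:length} may be replaced by $N\max_{n\le N}L_n=O(\sum_{n\le N}L_n)$.
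\end{enumerate}
\end{thm}

Vandehey's theorem is contained in the case $F(r)=r$, $\eta=1$. Being able to take $\eta>1$ lets us restrict numerators or denominators to primes.

\begin{cor}\label{cor:main}
Let $k\ge1$, and suppose that $|R(m)|\gg m^2/(\log m)^\eta$ for some $\eta<2$. Then the concatenation of the $k$th powers of the terms of $R$ is CF-normal. In particular, $R$ may consist of the fractions with prime numerator, or of those with prime denominator.
\end{cor}

The next theorem gives further constructions, with no hypothesis on lengths.

\begin{thm}\label{thm:examples}
Let $u$ and $v$ be admissible and integer-valued. Each of the following sequences has a CF-normal concatenation:
\begin{enumerate}
\item the fractions $u(a)/v(b)$, where $a/b$ runs through $r_1,r_2,\dots$;
\item the fractions $u(n)/v(n)$ for $n=1,2,\dots$, provided that $\gcd(u(p),v(p))$ is bounded as $p$ runs over the primes;
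\item the subsequence of $\{r_i\}$ whose numerators are $k$th powers and whose denominators lie in $\{b_1<b_2<\cdots\}$, for any $k\ge1$ and any integers $b_j$ with $\log b_{j+1}\sim\log b_j$.
\end{enumerate}
\end{thm}

Part (1) covers $\sigma_k(a)/\sigma_k(b)$, as well as the squares $a^2/b^2$ asked about in \cite{V}. Part (2) covers $n/\sigma(n)$ and $\varphi(n)/n$; the latter gives the CF-normal number
\[
\langle0;2,\ 1,2,\ 2,\ 1,4,\ 3,\ 1,6,\ 2,\ 1,2,\ 2,2,\ \dots\rangle.
\]
In part (3) the denominators need no structure at all. They may be the values of a polynomial, the powers of $10$, or the factorials.

These results come from a sum-product phenomenon that holds for arbitrary sets.

\begin{thm}\label{thm:products}
Let $0<\alpha<1$, $\epsilon>0$, and a string $s$ be given. Let $k$ be sufficiently large in terms of these, and let $H$ be sufficiently large in terms of these and $k$. Let $\mathcal A_1,\dots,\mathcal A_k,\mathcal B_1,\dots,\mathcal B_k$ be any sets of integers in $[1,H]$, each with at least $H^\alpha$ elements. Then for all but a proportion $H^{-\alpha/17}$ of the choices of $m_i\in\mathcal A_i$ and $n_i\in\mathcal B_i$, the number $z=m_1\cdots m_k/(n_1\cdots n_k)$ satisfies
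\[
L(z)\ge\frac{\alpha k}{30}\log H\qquad\text{and}\qquad\left|\frac{A_s(z)}{L(z)}-\mu(C_s)\right|<\epsilon .
\]
No single value of $k$ works for all $\epsilon$ and $s$.
\end{thm}

The idea of the proof is as follows. If many products had the wrong digit frequencies, then at a well-chosen scale their digits would behave like independent blocks drawn from sets that are neither very small nor of full size. Changing one factor of the product would give the corresponding Cantor set an approximate M\"obius symmetry. We show that there is no such symmetry.

This is a finitary version of a familiar scheme, in which positive entropy and Hecke recurrence force equidistribution. The scheme is due to Lindenstrauss \cite{Lind}. It was applied to continued fractions of multiples of a real number by Einsiedler, Fishman, and Shapira \cite{EFS}, and recently by Aka and Gonen Cohen \cite{AG}; see also Hochman and Shmerkin \cite{HS}. We do not use those theorems, but we borrow several ideas. Lemma \ref{lem:same} is modeled on the commutation argument of Bourgain and Lindenstrauss \cite{BL}. The choice of scale resembles Tao's entropy decrement argument \cite{Tao}, and the matrices linking two expansions go back at least to Raney \cite{Raney}. Lemma \ref{lem:decay} adapts the method of Bourgain and Dyatlov \cite{BD}. The two deep results that we quote are Lemmas \ref{lem:DKMS} and \ref{lem:Bourgain}.

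We have not been able to prove the full analogue of the Davenport--Erd\H{o}s theorem, which would concern $P(a)/P(b)$ for an arbitrary polynomial $P$. Nor can we reach $\eta=2$ in Corollary \ref{cor:main} when $k\ge2$, which would allow numerator and denominator to be $k$th powers of primes at the same time. In both cases the factorizations on which our method depends are missing.

The symbols $O$, $o$, $\ll$, $\asymp$ and $\sim$ have their usual meanings. We write $e(x)=e^{2\pi ix}$ and $g=\pi^2/(12\log2)$. Probability, expectation and Shannon entropy are denoted by $\PP$, $\EE$ and $\Ent$.

\section{Metrical results}

We first fix notation. For a rational or a string $z$, put
\[
\Delta_s(z)=A_s(z)-\mu(C_s)L(z).
\]
For a string $\bw=[d_1,\dots,d_k]$, put
\[
M_\bw=\begin{pmatrix}0&1\\1&d_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&d_k\end{pmatrix}
=\begin{pmatrix}p^-(\bw)&p(\bw)\\q^-(\bw)&q(\bw)\end{pmatrix}.
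\]
Matrices act on numbers as M\"obius maps. We write $\bw(x)=M_\bw x$ and $I_\bw=\bw([0,1])$. The reversed string $\overline\bw$ has the transposed matrix, so $\bw(0)=p(\bw)/q(\bw)$ and $\overline\bw(0)=q^-(\bw)/q(\bw)$. A rational equals $\bw(0)$ for at most two strings $\bw$. Distinct strings with the same number of digits have intervals with disjoint interiors. We have
\begin{equation}\label{eq:qmult}
q(\bv)q(\bw)\le q(\bv\bw)\le2q(\bv)q(\bw),
\end{equation}
and, for $x,x^*\in[0,1]$,
\begin{equation}\label{eq:distortion}
|\bw'(x)|=(q^-(\bw)x+q(\bw))^{-2}\asymp q(\bw)^{-2},\qquad \frac{\bw'(x)}{\bw'(x^*)}=1+O(|x-x^*|).
\end{equation}

The following is a restatement of \cite[Theorem 1.2]{DKMS}.

\begin{lem}\label{lem:DKMS}
Given $\epsilon>0$ and $s$, there is a $\kappa>0$ such that, for all large $q$, all but at most $q^{1-\kappa}$ of the reduced fractions $r\in(0,1)$ with denominator $q$ satisfy $|\Delta_s(r)|\le\epsilon\log q$ and $|gL(r)-\log q|\le\epsilon\log q$.
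\end{lem}

For the rest of this section, $0<c<1$ and $n\in\mathbb N$ are fixed, and $\theta$ tends to $0$ along a sequence. A \emph{block set} is a set $W$ of strings, depending on $\theta$, with the following properties:
\begin{enumerate}
\item all its strings have the same number of digits;
\item there is a number $N_W=\theta^{-1/2+o(1)}$ with $N_W\le q(\bw)\le2N_W$ for all $\bw\in W$;
\item $\theta^{-c}\le|W|\le\theta^{-1+c}$.
\end{enumerate}
Let $W_1,\dots,W_n$ be block sets, and choose the \emph{blocks} $\bw_i\in W_i$ uniformly and independently. Let $E$ be the union of all the possible intervals $I_{\bw_1\cdots\bw_n}$. Our goal in this section is to show that $E$ has no approximate symmetries near the identity.

\begin{prop}\label{prop:symmetry}
There are $B,c'>0$, depending only on $c$, with the following property. Let $h=\left(\begin{smallmatrix}h_1&h_2\\h_3&h_4\end{smallmatrix}\right)$ be a real matrix tending to the identity, and suppose that $\delta=\max(|h_2|,|h_3|,|h_1-h_4|)$ satisfies $\theta^{n-B}\le\delta\le\theta^B$. Then the probability that $h(I_{\bw_1\cdots\bw_n})$ comes within $\theta^{n-1}$ of $E$ is $O(\theta^{c'})$.
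\end{prop}

The proof needs three lemmas.

\begin{lem}\label{lem:nonconc}
Let $\bv$ be the concatenation of $j$ consecutive blocks, or the reverse of that string, and let $\theta^j\le\tau\le\theta$. Then $I_\bv$ meets a given interval of length $\tau$ with probability $O(\tau^{c/3})$. Moreover, let $P$ be a real polynomial of degree at most $d\le2$ whose largest coefficient has modulus $\delta$. Then, with probability $1-O(\tau^{c/3})$, we have $|P|\gg\delta\tau^d$ throughout $I_\bv$.
\end{lem}

\begin{proof}
Choose $1\le i\le j$ with $\theta^{i+1}<\tau\le\theta^i$. The intervals belonging to the first $i$ blocks of $\bv$ have disjoint interiors and length $\theta^{i+o(1)}$, so the given interval meets $\theta^{-o(1)}$ of them. Each has probability at most $\theta^{ci}\le\tau^{c/2}$. This proves the first claim. Factoring $P$ over $\mathbb C$ shows that $|P|\gg\delta\tau^d$ on $[0,1]$ outside $d$ intervals of length $\tau$, which gives the second.
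\end{proof}

Next is Bourgain's exponential sum estimate \cite{Bourgain}, in the form given in \cite[Proposition 3.2]{BD}.

\begin{lem}\label{lem:Bourgain}
For each $\delta_0>0$ there are $k\in\mathbb N$ and $\epsilon_0>0$ with the following property. Let $C_0\ge1$ and $|\xi|\ge1$. Let $\zeta_1,\dots,\zeta_k$ be independent random variables in $[1/C_0,C_0]$, and let $\zeta_j^*$ be an independent copy of $\zeta_j$. Suppose that
\[
\PP(|\zeta_j-\zeta_j^*|\le\sigma)\le C_0\sigma^{\delta_0}\qquad(1\le j\le k,\ \ |\xi|^{-1}\le\sigma\le|\xi|^{-\epsilon_0}).
\]
Then $\EE\,e(\xi\zeta_1\cdots\zeta_k)\ll|\xi|^{-\epsilon_0}$, with a constant depending only on $C_0$ and $\delta_0$.
\end{lem}

\begin{lem}\label{lem:decay}
There are integers $b\ge6$ and $B_0$, and a number $c_1>0$, depending only on $c$, with the following property. Let $\bv$ be the concatenation of $B_0$ consecutive blocks, and let $N$ be the product of the corresponding numbers $N_W$. For a fixed string $\bu$ and $x\in[0,1]$, put
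\[
\Lambda(x)=(q(\bu)N)^{-2}\,|(\bu\bv)'(x)|^{-1}\asymp1.
\]
Then $\EE\,e(\xi\Lambda(x))\ll\theta^{c_1}$ for $\theta^{-b}\le|\xi|\le\theta^{-2b}$, uniformly in $\bu$ and $x$.
\end{lem}

\begin{proof}
Take $k$ and $\epsilon_0$ from Lemma \ref{lem:Bourgain} with $\delta_0=c/24$. Choose $b\ge\max(6,5/\epsilon_0)$ and $B_0=3b(2k+1)$. Write $\bu\bv=\ba_0\bb_1\ba_1\cdots\bb_k\ba_k$, where each piece consists of $3b$ blocks, except that $\ba_0$ also carries the prefix $\bu$. Let $N_j$ be the product of the numbers $N_W$ over the blocks of $\bb_j$, and put
\[
x_j=\ba_j(0),\qquad y_j=\overline{\ba_j}(0),\qquad
\zeta_j=N_j^{-2}\left((y_{j-1},1)\,M_{\bb_j}\binom{x_j}{1}\right)^2 .
\]
Then $1\le\zeta_j\ll1$, and $|(\ba_{j-1}\bb_j)'(x_j)|^{-1}=q(\ba_{j-1})^2N_j^2\zeta_j$. In the chain rule for $(\bu\bv)'(x)$, the derivative of $\ba_{j-1}\bb_j$ is evaluated at a point of $I_{\ba_j}$, which is within $\theta^{3b-o(1)}$ of $x_j$. By \eqref{eq:distortion},
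\begin{equation}\label{eq:factor}
\Lambda(x)=\zeta_0\zeta_1\cdots\zeta_k+O(\theta^{3b-1}),
\end{equation}
where $\zeta_0\asymp1$ does not depend on the $\bb_j$.

Let $\zeta_j^*$ be obtained from $\zeta_j$ by replacing $\bb_j$ with an independent copy $\bb_j^*$, and let $\theta^{3b}\le\tau\le\theta$. We apply Lemma \ref{lem:nonconc} three times, each time losing probability $O(\tau^{c/3})$. First, $|\bb_j(0)-\bb_j^*(0)|\ge\tau$, so the matrix $M=(M_{\bb_j}-M_{\bb_j^*})/N_j$ has an entry of size $\gg\tau$. Second, using the randomness of $\ba_j$, the vector $M\binom{x_j}1$ has an entry of size $\gg\tau^2$. Third, using the randomness of $\ba_{j-1}$, we have $|(y_{j-1},1)M\binom{x_j}1|\gg\tau^3$. This last inequality gives $|\zeta_j-\zeta_j^*|>\tau^4$. Hence
\[
\PP(|\zeta_j-\zeta_j^*|\le\sigma)\ll\sigma^{c/12}\qquad(\theta^{12b}\le\sigma\le\theta^4).
\]

Now apply Markov's inequality for each power of two $\sigma$ in this range. Outside a set of $(\ba_0,\dots,\ba_k)$ of probability $O(\theta^{c/6})$, we obtain
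\[
\PP(|\zeta_j-\zeta_j^*|\le\sigma\mid\ba_0,\dots,\ba_k)\le2\sigma^{c/24}\qquad(1\le j\le k,\ \ \theta^{12b}\le\sigma\le\theta^4/2).
\]
Given the $\ba_j$, the variables $\zeta_1,\dots,\zeta_k$ are independent. Since $b\epsilon_0\ge5$, Lemma \ref{lem:Bourgain} applies at the frequency $\xi\zeta_0$ and gives the bound $O(\theta^5)$. The error in \eqref{eq:factor} contributes $O(\theta^{b-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symmetry}]
Let $B=B_0+5b+3$, and define the integer $i$ by
\[
\theta^{3b+1}<\delta\theta^{-i-B_0}\le\theta^{3b}.
\]
Then $i\ge2b+3$ and $n-i-B_0\ge B+3b$. Write $\bw_1\cdots\bw_n=\bu\bv\bx$, where $\bu$ has $i$ blocks and $\bv$ has $B_0$ blocks. The displacement
\[
d(x)=h(x)-x=\frac{h_2+(h_1-h_4)x-h_3x^2}{h_3x+h_4}
\]
satisfies $d,d'\ll\delta$ on $[0,1]$. By Lemma \ref{lem:nonconc}, at a cost of $O(\theta^{c/3})$ we may consider only those $\bu$ with $|d|\gg\delta\theta^2$ on $I_\bu$, and only those $\bx$ with $I_\bx\subset[\theta,1-\theta]$. Fix such a $\bu$ and let $d_0=d(\bu(0))$. Then $d=d_0(1+O(\theta^{2b}))$ on $I_\bu$. With $N$ as in Lemma \ref{lem:decay}, put $\beta=|d_0|(q(\bu)N)^2$, so that
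\[
\theta^{3b+3+o(1)}\le\beta\le\theta^{3b-o(1)}.
\]
Cover $[0,1]$ by the intervals $J=[x_J,x_J+\beta)$ with $x_J\in\beta\mathbb Z\cap[0,1]$.

Suppose that $x\in I_\bx$ and that $h(\bu\bv(x))$ is within $\theta^{n-1}$ of a point of $E$. That point equals $\bu\bv(x)+d_0(1+O(\theta^{2b}))$. Since $|d_0|\asymp\beta|I_{\bu\bv}|$, it is interior to $I_{\bu\bv}$. So it has the form $\bu\bv(x^*)$, where $x^*\in I_{\bx^*}$ for some possible value $\bx^*$ of $\bx$. The mean value theorem and \eqref{eq:distortion} give first $x^*-x\ll\beta$, and then
\begin{equation}\label{eq:shift}
\bx^*(0)-\bx(0)=\pm\beta\Lambda(x_J)+O(\beta\theta^{2b}),
\end{equation}
where $J$ contains $\bx(0)$. The sign is fixed, because the number of digits of $\bu\bv$ is fixed.

Let $\nu$ be the law of $\bx(0)$. Let $\nu_J$ and $\nu_J^*$ be its restrictions to $J$ and to the $C\beta$-neighborhood of $J$, for a large constant $C$. Let $K_j$ be the number of choices for the first $j$ blocks of $\bx$. The corresponding intervals have comparable lengths; call the largest length $\rho_j=\theta^{j+o(1)}$. Any interval of length $\rho_j$ has $\nu$-measure $O(1/K_j)$. Plancherel's theorem, applied to the function $x\mapsto\nu_J^*([x,x+\rho_j/4])$, gives
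\[
\int_{|\xi|\le1/\rho_j}|\widehat{\nu_J^*}(\xi)|^2\,d\xi\ll\frac{\nu_J^*(\mathbb R)}{K_j\rho_j},
\]
and likewise for $\nu_J$. Therefore
\begin{equation}\label{eq:plancherel}
\sum_J\int_{|\xi|\le1/\rho_j}|\widehat{\nu_J}(\xi)\widehat{\nu_J^*}(\xi)|\,d\xi\ll\frac1{K_j\rho_j}.
\end{equation}

Take $m=4b+5$, so that the error in \eqref{eq:shift} is $o(\rho_m)$. The points within $\rho_m$ of $\bx^*(0)$ have $\nu$-measure at least $1/K_m$. Choose a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-2,2]$ and with $\widehat\psi$ supported in $[-1,1]$. Since $\bv$ and $\bx$ are independent, the probability that \eqref{eq:shift} holds for some $\bx^*$ is at most
\begin{multline*}
K_m\sum_J\EE\iint\psi\left(\frac{x^*-x\mp\beta\Lambda(x_J)}{\rho_m}\right)d\nu_J(x)\,d\nu_J^*(x^*)\\
\ll K_m\rho_m\sum_J\int_{|\xi|\le1/\rho_m}|\EE\,e(\xi\beta\Lambda(x_J))|\,|\widehat{\nu_J}(\xi)\widehat{\nu_J^*}(\xi)|\,d\xi.
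\end{multline*}
By \eqref{eq:plancherel} and the upper bound on the size of a block set, the range $|\xi|\le1/\rho_{m-1}$ contributes
\[
\ll\frac{K_m\rho_m}{K_{m-1}\rho_{m-1}}\le\theta^{c-o(1)}.
\]
In the remaining range we have $\theta^{-b-1+o(1)}\le|\xi\beta|\le\theta^{-b-5-o(1)}$. By Lemma \ref{lem:decay} and \eqref{eq:plancherel}, this range contributes $O(\theta^{c_1})$.
\end{proof}

\section{Products of rationals}

To compare the expansions of different numbers, we locate digits by the size of the convergents. Let $z$ be a positive rational with convergents $p_i/q_i$. We say that the digit $a_i$ \emph{occupies} the interval $(\log q_{i-1},\log q_i]$, that its \emph{duration} is the length of this interval, and that it \emph{ends} at $\log q_i$. Let $z[t,t')$ be the string of digits ending in $[t,t')$. Since $q_{i+3}\ge3q_i$, the string $z[t,t+1)$ has at most three digits.

An integer is \emph{$\lambda$-tame} for $z$ if it is occupied by a digit of duration at most $\lambda$. Let $\Theta_\lambda(z)$ be the number of such integers. If $\lambda\ge1$ and $t<t'$ are both $\lambda$-tame, then \eqref{eq:qmult} gives
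\begin{equation}\label{eq:tame}
\log q(z[t,t'))=t'-t+O(\lambda).
\end{equation}

All our theorems rest on the following proposition.

\begin{prop}\label{prop:main}
Let $0<\alpha,\epsilon<1$ and $s$ be given, and let the integer $K$ be sufficiently large in terms of them. Suppose that
\[
Q\ge H_1^K,\qquad H_j\ge H_{j+1}^K\quad(1\le j<K),\qquad H_K\ge K.
\]
Let $\beta_1,\dots,\beta_K$ be independent random positive rationals with $\hh(\beta_j)\le H_j$ and
\begin{equation}\label{eq:spread}
\PP(\hh(\beta_j)\text{ divides }D)\le H_j^{-\alpha}\qquad\text{for all integers }1\le D\le Q^6.
\end{equation}
Let $y$ be a positive rational with $\hh(y)\le Q$, and put $Z=y\beta_1\cdots\beta_K$. Then, with probability at least $1-H_K^{-\alpha/4}$,
\[
|\Delta_s(Z)|\le\epsilon\log Q\qquad\text{and}\qquad gL(Z)\ge\Theta_{\log H_K}(Z)-\epsilon\log Q.
\]
\end{prop}

Put $\gamma_i(z)=\left(\begin{smallmatrix}p_{i-1}&p_i\\q_{i-1}&q_i\end{smallmatrix}\right)$, so that $\gamma_i(z)^{-1}z$ is the tail $\langle0;a_{i+1},a_{i+2},\dots\rangle$. Suppose that $z^*=az/b$, with $a,b$ coprime, and that $z^*$ has convergents $p_j^*/q_j^*$. The \emph{linking matrix} at positions $i,j$ is
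\[
G=\gamma_j(z^*)^{-1}\begin{pmatrix}a&0\\0&b\end{pmatrix}\gamma_i(z).
\]
It is a primitive integer matrix with $|\det G|=ab$, and it maps the tail of $z$ to the tail of $z^*$. Up to sign, its entries are
\[
apq^*-bp^*q=aq^*(p-qz)-bq(p^*-q^*z^*),
\]
where $(p,q)$ and $(p^*,q^*)$ are columns of $\gamma_i(z)$ and $\gamma_j(z^*)$. Since $|p-qz|\le1/q_i$ and $|p^*-q^*z^*|\le1/q_j^*$, the largest entry satisfies
\begin{equation}\label{eq:norm}
\|G\|\le a\,q_j^*/q_i+b\,q_i/q_j^*.
\end{equation}

We first show that rational multiples of a number rarely share a long string in the same place.

\begin{lem}\label{lem:same}
Let $H$ exceed a suitable absolute constant, and let $0<t<t'$. Let $\bv,\bw$ be strings with $q(\bv),q(\bw)\ge H^4$, where the first digit of $\bv$ is at most $H$. Let $\mathcal Z$ be a set of positive rationals such that $z[t,t')=\bv\bw$ and $\hh(z^*/z)\le H$ for all $z,z^*\in\mathcal Z$. Then for each $z\in\mathcal Z$ there is a positive integer $D\le H^5\hh(z)^2$ that is divisible by $\hh(z^*/z)$ for every $z^*\in\mathcal Z$.
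\end{lem}

\begin{proof}
Fix $z$. For $z^*=az/b\in\mathcal Z$, let $G$ be the linking matrix at the junction of $\bv$ and $\bw$. For every member of $\mathcal Z$, the denominator just before $\bv$ lies in $[e^t/(H+1),e^t]$. By \eqref{eq:qmult} and \eqref{eq:norm}, the three linking matrices $M_\bv GM_\bv^{-1}$, $G$ and $M_\bw^{-1}GM_\bw$ have entries $O(H^2)$.

Consider the integral quadratic form $P_G(\vec v)=\det(\vec v,G\vec v)$, which vanishes identically only if $G$ is scalar. For unimodular $M$ we have $P_G(M\vec v)=\pm P_{M^{-1}GM}(\vec v)$. So $P_G$ is $O(H^2)$ at the second column of $M_\bw$ and at the first column of $M_\bv^{-1}$. With $x=\bw(0)$ and $y=\overline\bv(0)$, this says that $P_G(x,1)$ and $P_G(1,-y)$ are $O(H^{-6})$. The vectors $(x,1)$ and $(1,-y)$ are bounded, and their determinant has modulus $1+xy\ge1$. Hence, coefficient by coefficient,
\[
P_G(X,Y)=c_G(X-xY)(yX+Y)+O(H^{-6}),\qquad c_G\ll H^2.
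\]
For two choices of $z^*$, the $2\times2$ minors of the coefficients are thus integers of size $O(H^{-4})$, and so they vanish.

If all the forms $P_G$ are zero, then $ab=1$ always and we take $D=1$. Otherwise they are integer multiples of one primitive form $P$ with coefficients $O(H^2)$. Write $P=P_{G_0}$ for an integer matrix $G_0$. Then $G=m_1I+m_2G_0$, and the integers $m_1,m_2$ are coprime because $G$ is primitive.

Let $\vec v_1=\pm(q_i,-q_{i-1})$ and $\vec v_2=\pm(p_i,-p_{i-1})$ be the columns of $\gamma_i(z)^{-1}$, where $i$ is the position of the junction in $z$. By the definition of $G$, we have $G\vec v_1\equiv0\pmod a$. Thus $a$ divides both $\det(G\vec v_1,G_0\vec v_1)=m_1P(\vec v_1)$ and $\det(\vec v_1,G\vec v_1)=m_2P(\vec v_1)$. So $a\mid P(\vec v_1)$, and in the same way $b\mid P(\vec v_2)$.

By the rational root theorem, a primitive zero of $P$ has entries $O(H^2)$. But $q_i\ge H^4$ and $p_i\ge p(\bv)\ge H^4/(H+1)$. Therefore $D=|P(\vec v_1)P(\vec v_2)|$ is nonzero. Finally, $D\ll H^4(p_iq_i)^2\le H^4\hh(z)^2$.
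\end{proof}

We also need a standard fact about entropy. Let $X$ have law $P$, let $\pi$ be another law, and let $\mathcal D=\EE\log(P(X)/\pi(X))$ be the relative entropy. The negative part of this logarithm has mean at most $1$, so for $\sigma>0$
\begin{equation}\label{eq:likelihood}
\PP\big(P(X)>e^\sigma\pi(X)\big)\le(\mathcal D+1)/\sigma.
\end{equation}
When $X$ is a tuple and $\pi$ is the product of its marginals, we call $\mathcal D$ the \emph{dependence} of the tuple. It equals the sum of the entropies of the coordinates minus their joint entropy.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that there are counterexamples with $K\to\infty$. All asymptotic notation refers to this sequence. Note that $\hh(Z)\le Q^2$, and put $T=2\log Q$. One of the three quantities
\[
\Delta_s(Z),\qquad-\Delta_s(Z),\qquad\Theta_{\log H_K}(Z)-gL(Z)
\]
exceeds $\epsilon T/2$ on an event $\mathcal B$ of probability at least $H_K^{-\alpha/4}/3$. Write this quantity as $\sum_{t\in\mathbb Z}\phi(t)$, as follows. A digit ending in $[t,t+1)$ is charged to $t$, an occurrence of $s$ is charged with its first digit, and a tame integer is charged to itself. Then $|\phi(t)|\le4$, and $\phi(t)=0$ unless $0\le t\le T$.

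\medskip\noindent\emph{Step 1: Pruning.}
The sample space is the product of the ranges of the $\beta_j$. A \emph{$j$-line} is obtained by fixing every coordinate but the $j$th. A \emph{$j$-cell} is a part of a $j$-line on which $\lfloor\log_2\beta_j\rfloor$ is also fixed. Whenever the part of $\mathcal B$ in a $j$-cell is nonempty but has less than $H_j^{-\alpha/2}$ times the probability of the line, delete that part, and repeat as long as possible. Each cell is emptied at most once, so the total loss is
\[
\ll\sum_jH_j^{-\alpha/2}\log H_j=o(H_K^{-\alpha/4}).
\]
Hence some of $\mathcal B$ survives. \emph{From now on we condition on the surviving event.}

We have $\hh(rr^*)\mid\hh(r)\hh(r^*)$ for all positive rationals $r,r^*$. So if $\mathcal C$ is a $j$-cell, $z$ is a value of $Z$ on $\mathcal C$, and $1\le D\le Q^5$, then \eqref{eq:spread} gives
\begin{equation}\label{eq:cell}
\PP(\hh(Z/z)\text{ divides }D\mid\mathcal C)\le H_j^{-\alpha/2}.
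\end{equation}

\medskip\noindent\emph{Step 2: Choosing a scale.}
Take $\kappa$ from Lemma \ref{lem:DKMS}, applied with $\epsilon/20$. Put $c=\min(\alpha/500,\kappa/3)$, take $B$ from Proposition \ref{prop:symmetry}, put $A=22B/\alpha$, and fix a power of two $n\ge B+2A$. Let $\ell_j$ be the power of two with $A\ell_j\le\log H_j<2A\ell_j$. Define
\[
\mathcal H(\ell)=\frac1\ell\sum_{t\in\mathbb Z}\Ent(Z[t,t+\ell)),\qquad
\Phi_j(t)=\frac1{\ell_j}\sum_{0\le i<\ell_j}\phi(t+i).
\]
Subadditivity of entropy gives $\mathcal H(2\ell)\le\mathcal H(\ell)$. Since $\sum_\bw q(\bw)^{-3}$ converges, any random string has $\Ent(\bw)\le3\,\EE\log q(\bw)+O(1)$. By \eqref{eq:qmult}, it follows that $\mathcal H(1)\ll T$.

Consider the following three nonnegative quantities:
\begin{enumerate}
\item[(i)] $\mathcal H(\ell_{j+2})-\mathcal H(\ell_{j-1})$;
\item[(ii)] the expected number of integers occupied by digits of duration in $(\ell_{j+2},\ell_{j-1}]$;
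\item[(iii)] $\EE\sum_t|\Phi_j(t+\ell_j)-\Phi_j(t)|^2$.
\end{enumerate}
Each has sum $O(T)$ over $2\le j\le K-2$. For (i) the sum telescopes, and in (ii) each integer is counted at most three times. For (iii) we use Parseval's identity: the relevant Fourier multiplier is $O(\min(\ell_j|\xi|,1/(\ell_j|\xi|)))$ for $|\xi|\le1/2$, and its square has bounded sum over $j$. We may therefore fix a $j$ for which all three quantities are $o(T)$.

Put $\Phi=\Phi_j$, $\lambda=\ell_{j+2}$, $\ell=\ell_j$ and $\ell^+=\ell_{j-1}$. Let $\ell^-$ be the power of two in $[20\log H_{j+1},40\log H_{j+1})$. In the list
\[
1,\quad\lambda,\quad\ell^-,\quad\ell,\quad\ell^+,\quad T
\]
each term is little-oh of the next. ``Tame'' will now mean $\lambda$-tame. Call the integers counted in (ii) \emph{intermediate}. Every other integer that is not tame lies in a \emph{deep interval}, by which we mean an interval occupied by a digit of duration greater than $\ell^+$, or one of the two unoccupied half-lines.

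Call an integer $t$ \emph{exceptional} for $Z$ if one of the following holds:
\begin{itemize}
\item $[t,t+n\ell]$ contains an endpoint of a deep interval;
\item one of $t,t+\ell,\dots,t+n\ell$ is intermediate;
\item more than $\ell/(4\ell^-)$ of the points $t+i\ell^-/2$ in $[t,t+n\ell]$ are intermediate.
\end{itemize}
There are at most $T/\ell^++2$ deep intervals. Together with (ii), this shows that the expected number of exceptional $t$ is $o(T)$. If $t$ is not exceptional, there are two possibilities. Either $[t,t+n\ell]$ is interior to a deep interval, and then $\Phi(t)=0$; or it meets no deep interval, and then $t,t+\ell,\dots,t+n\ell$ are all tame.

\medskip\noindent\emph{Step 3: Near independence.}
Given the $j$-cell of our sample point, draw a second point independently from that cell, and let $Z^*$ be the resulting number. Then $Z^*$ has the same law as $Z$, and $Z^*/Z\in[1/2,2]$ has height at most $H_j^2$. If $t$ is tame for both numbers, let $G_t$ be the linking matrix just before the digits occupying $t$. Otherwise let $G_t=0$. By \eqref{eq:norm},
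\begin{equation}\label{eq:Gt}
\|G_t\|\le3e^\lambda|\det G_t|^{1/2}.
\end{equation}
So $G_t$ takes $e^{O(\ell)}$ values. Also, a nonzero $G_t$ distorts chordal distances on the projective line by a factor $e^{O(\lambda)}$.

Write $X_t=Z[t,t+n\ell)$ and $X_t^*=Z^*[t,t+n\ell)$. If $G_t$ and $G_{t+n\ell}$ are nonzero, then $G_t$ maps a point of $I_{X_t}$ into $I_{X_t^*}$. Both strings have $q=e^{n\ell+O(\lambda)}$ by \eqref{eq:tame}, and distinct fractions with such denominators are at least $e^{-2n\ell-O(\lambda)}$ apart. Hence, in this case,
\begin{equation}\label{eq:few}
\text{$G_t$ and either of $X_t,X_t^*$ leave $e^{O(\lambda)}$ possibilities for the other.}
\end{equation}
Moreover $G_{t+n\ell}=M_{X_t^*}^{-1}G_tM_{X_t}$. On the other hand, if $G_t=0$ and $G_{t+n\ell}\ne0$, then $t$ is exceptional for $Z$ or for $Z^*$. Since $G_t=0$ outside $(0,T]$, we conclude that
\[
\sum_t\Ent(G_{t+n\ell}\mid G_t,X_t)\le O(\lambda T)+O(\ell)\cdot o(T)=o(\ell T).
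\]

Cut $[t,t+\ell^+)$ at the points $t_i=t+in\ell$. The chain rule for entropy gives
\[
\Ent(Z[t,t+\ell^+))\le\Ent(G_t)+\sum_{0\le i<\ell^+/(n\ell)}\Big(\Ent(X_{t_i}\mid G_{t_i})+\Ent(G_{t_{i+1}}\mid G_{t_i},X_{t_i})\Big).
\]
Summing over $t$ and dividing by $\ell^+/(n\ell)$, we get
\begin{equation}\label{eq:chain}
n\ell\,\mathcal H(\ell^+)\le\sum_t\Ent(X_t\mid G_t)+o(\ell T).
\end{equation}

For a given $t$ and $1\le i\le n$, let $\bw_i=Z[t+(i-1)\ell,t+i\ell)$, and define $\bw_i^*$ likewise from $Z^*$. Dividing the interval into equal parts of length $\ell^-$ cuts $\bw_i$ into $\ell/\ell^-$ \emph{pieces}. Let $\mathcal D_t$ be the dependence of $(G_t,\bw_1,\dots,\bw_n)$, and let $\mathcal D_{t,i}$ be the dependence of the tuple of pieces of $\bw_i$. By \eqref{eq:chain} and (i),
\begin{equation}\label{eq:dependence}
\begin{split}
\sum_t\mathcal D_t&\le n\ell\,(\mathcal H(\ell)-\mathcal H(\ell^+))+o(\ell T)=o(\ell T),\\
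\sum_t\mathcal D_{t,i}&\le\ell\,(\mathcal H(\ell^-)-\mathcal H(\ell))=o(\ell T).
\end{split}
\end{equation}

\medskip\noindent\emph{Step 4: Choosing a position.}
We always have $\sum_t\Phi(t)>\epsilon T/2$ and $|\Phi|\le4$, and $\Phi$ is supported on a fixed set of at most $2T$ integers. So $\Phi(t)\ge\epsilon/8$ for at least $\epsilon T/16$ values of $t$. Let $\mathcal A_t$ be the event that $t$ is not exceptional and that $\Phi(t+i\ell)\ge\epsilon/9$ for $0\le i<n$. By (iii) and the bound on exceptional integers, $\sum_t\PP(\mathcal A_t)\gg T$. By \eqref{eq:dependence}, we may fix $t$ with
\[
\PP(\mathcal A_t)\gg1,\qquad\mathcal D_t=o(\ell),\qquad\mathcal D_{t,i}=o(\ell)\quad(1\le i\le n).
\]
Let $\nu_0,\nu_1,\dots,\nu_n$ be the laws of $G_t,\bw_1,\dots,\bw_n$.

On $\mathcal A_t$ we have $q(\bw_i)=e^{\ell+O(\lambda)}$, and either $|\Delta_s(\bw_i)|\ge\epsilon\ell/10$ or $gL(\bw_i)\le(1-\epsilon/9)\ell$. By Lemma \ref{lem:DKMS},
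\begin{equation}\label{eq:upper}
\text{$\bw_i$ takes at most $e^{(2-\kappa+o(1))\ell}$ values on $\mathcal A_t$.}
\end{equation}
We claim that on $\mathcal A_t$, outside an event of probability $o(1)$,
\begin{equation}\label{eq:atoms}
e^{-3\ell}\le\nu_i(\bw_i)\le e^{-\alpha\ell/200}.
\end{equation}
The lower bound follows from \eqref{eq:upper}.

For the upper bound, note that on $\mathcal A_t$ at least half of the pieces of $\bw_i$ come from intervals with tame endpoints and midpoint. By \eqref{eq:tame}, the value of such a piece satisfies the hypotheses of Lemma \ref{lem:same} with $H=H_{j+1}^2$. Apply that lemma and \eqref{eq:cell} in each $(j+1)$-cell. We find that this value of the piece has probability at most $H_{j+1}^{-\alpha/2}\le e^{-\alpha\ell^-/80}$. By \eqref{eq:likelihood}, outside an event of probability $o(1)$, the observed tuple of pieces therefore has probability at most $e^{-\alpha\ell/160+o(\ell)}$. At most $e^{\alpha\ell/200}$ strings violate the upper bound in \eqref{eq:atoms}, and each arises from at most $(3\ell^-+1)^{\ell/\ell^-}=e^{o(\ell)}$ tuples of pieces. The claim follows.

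\medskip\noindent\emph{Step 5: Finding a symmetry.}
Let $\omega\to0$ so slowly that $(\mathcal D_t+1)/\ell=o(\omega^{2n+1})$. By \eqref{eq:atoms}, there are numbers $\pi_i\le e^{-\alpha\ell/200}$ and an event $\mathcal A\subset\mathcal A_t$ of probability $\gg\omega^n$ on which
\[
e^{-\omega\ell}\pi_i\le\nu_i(\bw_i)\le\pi_i\qquad(1\le i\le n).
\]
Our two sample points are independent and identically distributed given their cell. By the Cauchy--Schwarz inequality, both lie in $\mathcal A$ with probability $\gg\omega^{2n}$. By \eqref{eq:likelihood}, this remains true if we also require that the observed value of $(G_t,\bw_1,\dots,\bw_n)$ has probability at most $e^{\omega\ell}\nu_0(G_t)\prod_i\nu_i(\bw_i)$. Finally, fix the number of digits of each $\bw_i^*$ and each value $\lfloor\log_2q(\bw_i^*)\rfloor$, at the cost of a factor $\ell^{O(1)}$. We are left with an event $\mathcal E$ of probability $e^{-o(\ell)}$.

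Let $W_i$ be the set of values of $\bw_i^*$ on $\mathcal E$, so that
\begin{equation}\label{eq:Wi}
|W_i|\le e^{\omega\ell}/\pi_i.
\end{equation}
Let $\mathcal T_G$ be the set of tuples $(\bw_1,\dots,\bw_n)$ that occur on $\mathcal E$ together with $G_t=G$, and let $\nu=\nu_1\times\dots\times\nu_n$. Then $\sum_{G\ne0}\nu_0(G)\nu(\mathcal T_G)\ge e^{-o(\ell)}$.

Sort the nonzero $G$ into classes $\mathcal Q$ according to the cube of side $H_j^{-\alpha/10}$ in $\mathbb R^4$ containing $\widehat G=G/|\det G|^{1/2}$. By \eqref{eq:Gt}, there are at most $H_j^{2\alpha/5+o(1)}$ classes. The Cauchy--Schwarz inequality gives
\[
\sum_{\mathcal Q}\sum_{G,G^*\in\mathcal Q}\frac{\nu_0(G)\nu_0(G^*)}{\nu_0(\mathcal Q)}\,\nu(\mathcal T_G\cap\mathcal T_{G^*})\ge e^{-o(\ell)},
\]
and the weights here sum to at most $1$. Since $|\det G_t|=\hh(Z^*/Z)$ when $G_t\ne0$, \eqref{eq:cell} shows that $\nu_0(G)\le H_j^{-\alpha/2}$. So the terms with $G=G^*$ contribute at most $H_j^{-\alpha/10+o(1)}$. There must therefore be distinct $G,G^*$ in one class with
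\begin{equation}\label{eq:overlap}
|\mathcal T_G\cap\mathcal T_{G^*}|\ge e^{-o(\ell)}/(\pi_1\cdots\pi_n).
\end{equation}

Put $h=\widehat{G^*}\widehat G^{-1}=I+O(e^\lambda H_j^{-\alpha/10})$ and $\theta=e^{-2\ell}$. The matrix $h$ is not scalar, since distinct primitive matrices are not positive multiples of one another. It is an integer matrix divided by $|\det G\det G^*|^{1/2}\le H_j^2$. So the number $\delta$ of Proposition \ref{prop:symmetry} satisfies
\[
\theta^{n-B}\le H_j^{-2}\le\delta\le H_j^{-\alpha/11}\le\theta^B.
\]

Let $E$ be the union of the intervals belonging to $W_1\times\dots\times W_n$. The interval of any tuple in $\mathcal T_G\cap\mathcal T_{G^*}$ contains points $x,x^*$ with $Gx\in I_{\bw_1^*\cdots\bw_n^*}$, for some $\bw_i^*\in W_i$, and with $G^*x^*\in E$. Then $h(Gx)=G^*x$ lies within $e^{-2n\ell+O(\lambda)}\le\theta^{n-1}$ of $E$. By \eqref{eq:few}, and since a string can be cut into blocks in $\ell^{O(1)}$ ways, each $(\bw_1^*,\dots,\bw_n^*)$ arises in this way from $e^{o(\ell)}$ tuples.

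Comparing \eqref{eq:overlap} with \eqref{eq:Wi}, we draw two conclusions. First, $|W_i|\ge e^{-o(\ell)}/\pi_i\ge\theta^{-c}$ for each $i$. Together with \eqref{eq:upper}, this shows that the $W_i$ are block sets. Second, $h(I_{\bw_1^*\cdots\bw_n^*})$ comes within $\theta^{n-1}$ of $E$ for a proportion $\theta^{o(1)}$ of $W_1\times\dots\times W_n$. This contradicts Proposition \ref{prop:symmetry}.
\end{proof}

\section{From products to digit frequencies}

We apply Proposition \ref{prop:main} in two ways. The first uses prime factors of very different sizes, which nearly all integers have.

\begin{prop}\label{prop:mult}
Let $u$ be admissible. There is an $\eta_u\in(0,1)$ with the following property. Fix $\epsilon>0$, $s$, and $C_1\ge1$. For large $N$ there is a set $\mathcal N$ of $O(N/(\log N)^{\eta_u})$ integers such that, uniformly for positive rationals $y$ with $\hh(y)\le N^{C_1}$,
\[
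\#\{n\le N:\ n\notin\mathcal N,\ |\Delta_s(yu(n))|>\epsilon\log N\}\ll N/(\log N)^2.
\]
If $p\mid\hh(u(p))$ for every prime $p$, then any $\eta_u<1$ may be used.
\end{prop}

\begin{proof}
Let $C$ be as in the definition of admissibility, and put $Q=N^{C+C_1}$ and $\alpha=1/(2C^2)$. Let $p$ be a uniformly random prime in $[X,2X)$, so that $u(p)$ has height at most $H=(2X)^C$. We check that $u(p)$ satisfies \eqref{eq:spread} once $X$ is at least a threshold $X_0$.

Each value of $u(p)$ has probability $O(X^{-1/C}\log X)$. Put $\sigma=1/(4C^2)$. An integer $D\le Q^6$ has $O(\log N)$ prime factors. So the number of rationals whose height is at most $H$ and divides $D$ is at most
\[
H^\sigma\prod_{p\mid D}\Big(1+2\sum_{i\ge1}p^{-i\sigma}\Big)\le(2X)^{1/(4C)}\exp\big(O((\log N)^{1-\sigma})\big).
\]
We may therefore take $X_0=\exp((\log N)^{1-\sigma/2})$. If $p\mid\hh(u(p))$ always holds, then the probability in \eqref{eq:spread} is $O(\log N\log X/X)$, and we take $X_0=\exp((\log\log N)^2)$ instead.

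We may assume $\epsilon<1$. Take $K$ from Proposition \ref{prop:main}, applied with $\alpha$ and $\epsilon/(C+C_1)$, and put $K_1=2CK$. Consider the intervals $(N^{K_1^{-i-1}},N^{K_1^{-i}}]$, $i\ge1$, that lie above $2X_0$. There are $O(\log\log N)$ of them. The sum of $1/p$ is $O(1)$ over each one, and is $\log(\log N/\log X_0)+O(1)$ over their union. Let $\mathcal N$ consist of the $n\le N$ that have prime factors in fewer than $2K$ of these intervals, or that are divisible by the square of a prime exceeding $X_0$.

For any set $\mathcal P$ of primes up to $N$, the number of $n\le N$ with no factor in $\mathcal P$ is $O(N\prod_{p\in\mathcal P}(1-1/p))$, by Brun's sieve \cite[Theorem 2.2]{HR}. Hence
\[
|\mathcal N|\ll N(\log\log N)^{2K}\frac{\log X_0}{\log N}.
\]
This allows $\eta_u=\sigma/3$ in general, and any $\eta_u<1$ in the special case.

By choosing primes from nonadjacent intervals, we can write each remaining $n$ as $n_0p_1\cdots p_K$, with pairwise coprime factors, where
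\[
p_1\le N^{1/K_1},\qquad p_{j+1}\le p_j^{1/K_1},\qquad p_K>2X_0.
\]
Fix the powers of two $X_j$ with $X_j\le p_j<2X_j$, and fix $n_0\le N/(X_1\cdots X_K)$. Proposition \ref{prop:main} applies to $yu(n_0)u(p_1)\cdots u(p_K)$, with $H_j=(2X_j)^C$. It shows that at most $X_0^{-\alpha/4}X_1\cdots X_K$ choices of the primes give $|\Delta_s|>\epsilon\log N$. The total is $O(N(\log N)^KX_0^{-\alpha/4})$, which is small enough.
\end{proof}

This estimate says little about a number whose expansion consists of a few enormous digits. The second application uses many factors of the same size to rule out that possibility.

\begin{prop}\label{prop:equal}
Let $0<\alpha,\epsilon<1$ and $s$ be given. Let $k$ be sufficiently large in terms of these, and then let $H$ be sufficiently large. Let $\beta_1,\dots,\beta_k$ be independent random positive rationals of height at most $H$. Suppose that neither the numerator nor the denominator of any $\beta_i$ takes any one value with probability greater than $H^{-\alpha}$. Let $\hh(y)\le H^k$ and $Z=y\beta_1\cdots\beta_k$. Then, with probability at least $1-H^{-\alpha/11}$,
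\[
L(Z)\ge\frac{\alpha k}{20}\log H\qquad\text{and}\qquad|\Delta_s(Z)|<\epsilon L(Z).
\]
\end{prop}

\begin{proof}
Write $\beta_i=m_i/n_i$ and $Z=U/V$ in lowest terms. We use repeatedly that an integer of size $H^{O(1)}$ has $H^{o(1)}$ divisors.

We first show that, for $2\le j\le k$ and any rational $r$,
\begin{equation}\label{eq:anti}
\PP(\beta_1\cdots\beta_j=r)\le H^{-\alpha j/2+o(1)}.
\end{equation}
The same bound then holds for any $j$ of the factors. We may assume $\hh(r)\le H^j$. With $1/r=m_0/n_0$ in lowest terms, the equation reads $m_0\cdots m_j=n_0\cdots n_j$. For any solution there is a matrix $(d_{il})_{0\le i,l\le j}$ of positive integers with row products $m_i$ and column products $n_l$, and necessarily $d_{ii}=1$. Fix row $0$ and column $0$, which can be done in $H^{o(1)}$ ways. For $i\ge1$, let $\psi_i$ be the probability that $\beta_i$ has the numerator and denominator prescribed by row $i$ and column $i$. We view $\psi_i$ as a function of the remaining entries of that row and column. Each such entry appears in exactly two of the $\psi_i$. Applying Cauchy--Schwarz to one entry at a time (a case of Finner's inequality \cite{Finner}) gives $\sum\prod_i\psi_i\le\prod_i\|\psi_i\|_2$. Since $\|\psi_i\|_2^2\le H^{-\alpha+o(1)}$, this proves \eqref{eq:anti}.

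Take $K$ from Proposition \ref{prop:main}, applied with $\alpha/3$ and $\alpha\epsilon/200$, and suppose that $k\ge4K^K$. Form $K$ disjoint groups of factors, of sizes $k_j=4K^{K-j}$. Condition on the other factors and absorb them into $y$. By \eqref{eq:anti}, the product of the $j$th group satisfies \eqref{eq:spread} with exponent $\alpha/3$, $H_j=H^{k_j}$ and $Q=H^{2k}$. So, with probability at least $1-H^{-\alpha/3}$,
\begin{equation}\label{eq:both}
|\Delta_s(Z)|\le\frac{\alpha\epsilon k}{100}\log H,\qquad gL(Z)\ge\Theta_{4\log H}(Z)-\frac{\alpha k}{100}\log H.
\end{equation}
Since $g<1.2$, it remains to show that $\Theta_{4\log H}(Z)\ge(\alpha k/10)\log H-1$ with probability $1-H^{-\alpha/10+o(1)}$.

Let $D_i$ be the product of the denominator of $y$ and the $n_l$ with $l\ne i$, and let $m_i^\circ=m_i/\gcd(m_i,D_i)$. Then $U\ge\prod_im_i^\circ$. As $D_i$ is independent of $\beta_i$, we have $\PP(m_i^\circ\le H^{\alpha/2})\le H^{-\alpha/2+o(1)}$. The same argument applies to $V$. So we may assume that $U,V\ge H^{\alpha k/2}$.

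Suppose that some integer in $[\log V-(\alpha k/10)\log H,\ \log V]$ is not $(4\log H)$-tame. The convergent $p/q$ preceding the digit that occupies it satisfies
\begin{equation}\label{eq:late}
|qZ-p|\le\frac1{qH^4},\qquad1\le|Uq-Vp|\le H^{\alpha k/10},\qquad p\ge1,
\end{equation}
where the last inequality holds because $U$ is large. For an integer $0\le t\le2k\log H+1$, let $\mathcal B_t$ be the event that \eqref{eq:late} has a solution with $e^{t-1}<q\le e^t$. It suffices to prove that $\PP(\mathcal B_t)\le kH^{-\alpha/10}$.

Choose a solution at each point of $\mathcal B_t$, and put $\varrho=Zq/p$. If two points of $\mathcal B_t$ lie on a line, then $Z^*=aZ/b$ with $ab\le H^2$, and
\[
|apq^*-bp^*q|\le aq^*|qZ-p|+bq|q^*Z^*-p^*|<1.
\]
So the left side is zero, and $\varrho$ takes the same value at both points.

Suppose that $\PP(\mathcal B_t)>kH^{-\alpha/10}$. Pruning as before, with lines in place of cells, leaves a nonempty set that has relative probability at least $H^{-\alpha/10}$ in every line it meets. A level set of $\varrho$ in this set has the same property. By induction on the number of coordinates, that level set has probability at least $H^{-\alpha k/10}$.

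On the other hand, $\varrho=Uq/(Vp)$, and $\gcd(Uq,Vp)$ divides $d=|Uq-Vp|$. Thus $U$ and $V$ both divide $d\hh(\varrho)$. So $Z$ takes at most $H^{\alpha k/10+o(1)}$ values on the level set. By \eqref{eq:anti}, the level set has probability at most $H^{-2\alpha k/5+o(1)}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We isolate the concatenation step, which follows \cite{CE,V}.

\begin{lem}\label{lem:concat}
Let $z_1,z_2,\dots$ be positive rationals, and let $\Sigma_N=\sum_{n\le N}L(z_n)$. Suppose that $N$, $L(z_N)$, and $\sum_{n\le N}|\Delta_s(z_n)|$ are all $o(\Sigma_N)$, for every $s$. Then the concatenation of the $z_n$ is CF-normal.
\end{lem}

\begin{proof}
If $\Sigma_{N-1}<M\le\Sigma_N$, then $M\sim\Sigma_N$. Only $O(N)$ occurrences of $s$ among the first $M$ digits straddle two expansions. So the number of occurrences is
\[
\sum_{n\le N}A_s(z_n)+O(N+L(z_N))=\mu(C_s)\Sigma_N+o(\Sigma_N).\qedhere
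\]
\end{proof}

For powers there is an elementary lower bound on the length.

\begin{lem}\label{lem:length}
Fix $k\ge1$. Let $b\ge2$ be an integer and let $N=b^{1/k}$. Then $L(a^k/b)\ge\frac1{16}\log N$ for all but $O(N^{1-1/(8k)})$ positive integers $a<N$.
\end{lem}

\begin{proof}
Put $X=N^{1/2}$, and let $z\in(0,1)$ have $L(z)<\frac18\log X$. Let $\bw$ be its longest initial string with $q(\bw)\le X$. Then $|z-\bw(0)|\le1/(q(\bw)X)$. Since $q(\bw)$ is at least the product of the digits of $\bw$, and $\zeta(5/4)<5$, all such $z$ are covered by
\[
\ll\sum_\bw\frac X{q(\bw)}\le X^{5/4}\sum_{j\le(\log X)/8}\zeta(5/4)^j\ll X^{3/2}=N^{3/4}
\]
intervals of length $1/N$. Each interval contains $a^k/b$ for $O(N^{1/8})$ values $a\ge N^{1-1/(8k)}$.
\end{proof}

We turn to the theorem. The function $1/v$ is admissible, and we put $\eta=\eta_u+\eta_{1/v}$. Under the hypothesis of (a), this may be taken arbitrarily close to $2$.

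Fix $\epsilon$ and $s$. Apply Proposition \ref{prop:mult} to $u$ with $y=1/v(b)$, and to $1/v$ with $y=u(a)$. Among the pairs $a,b\le m$ with $|\Delta_s(u(a)/v(b))|>\frac\epsilon2\log m$, all but $O(m^2/(\log m)^2)$ have both coordinates in the respective sets $\mathcal N$. So there are $O(m^2/(\log m)^\eta)$ such pairs. The denominator of $r_i$ is of order $\sqrt i$. Hence
\[
S=\{i:|\Delta_s(F(r_i))|>\epsilon\log i\}
\]
has $O(x/(\log x)^\eta)$ elements up to $x$, and $f^{-1}(S)$ has density $0$.

Let $z_n=F(r_{f(n)})$ and $Y_N=\max_{n\le N}\log f(n)$. Finite sets have preimages of density $0$, so $Y_N\to\infty$. For large $N$ and $n\le N$ we have $|\Delta_s(z_n)|\le L_n\ll Y_N$. Thus
\[
\sum_{n\le N}|\Delta_s(z_n)|\le\epsilon NY_N+o(NY_N).
\]
By \eqref{eq:length}, we have $NY_N\ll\Sigma_N$. As $\epsilon$ is arbitrary, all the hypotheses of Lemma \ref{lem:concat} hold. This proves the main assertion and (a).

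For (b), enlarge $S$ by the indices $i$ with $L(r_i^k)<\frac1{32}\log i$. By Lemma \ref{lem:length}, this adds $O(x^{1-1/(16k)})$ elements up to $x$. Outside $S$ we now have $|\Delta_s(r_i^k)|\le32\epsilon L(r_i^k)$, and $L(r_i^k)\to\infty$. The previous paragraph then applies with $Y_N=\max_{n\le N}L_n$ and with $32\epsilon$ in place of $\epsilon$. \qed

\section{Proof of Corollary \ref{cor:main}}

Let $f(1)<f(2)<\cdots$ be the indices of the terms of $R$, and choose $\eta<\eta_1<2$. If $r_{f(N)}$ has denominator $m$, then
\[
N\ge|R(m-1)|\gg f(N)/(\log f(N))^\eta.
\]
So a set with $O(x/(\log x)^{\eta_1})$ elements up to $x$ contains $o(N)$ of the numbers $f(1),\dots,f(N)$. In particular, Lemma \ref{lem:length} gives $L_n\ge\frac1{32}\log n$ for all $n$ outside a set of density $0$. Hence $\sum_{n\le N}L_n\gg N\log N$, while $\max_{n\le N}L_n\ll\log f(N)\ll\log N$. Theorem \ref{thm:main} now applies, by (a) and (b). The two examples in the statement have $|R(m)|\asymp m^2/\log m$. \qed

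\section{Proof of Theorem \ref{thm:examples}}

For (1) and (2), the task is to show that a positive proportion of the expansions are long. Let $C$ be an admissibility constant for both $u$ and $v$, and put $\alpha=1/(9C^2)$. Fix an integer $k$ for which Proposition \ref{prop:equal} holds with this $\alpha$ and some choice of $\epsilon$ and $s$. Put $H=N^{2C/k}$. Let $\mathcal P$ be the set of primes in those dyadic intervals that are contained in $[N^{1/(4k)},N^{1/(2k)}]$, so that $\sum_{p\in\mathcal P}1/p\to\log2$.

We begin with (1). Let $p$ and $p^*$ be independent uniformly random primes from two of these dyadic intervals. If $u(p)/v(p^*)$ has numerator $m$, then $u(p)\mid mv(p^*)$. By the divisor bound and admissibility, this has probability at most $N^{-1/(4kC)+o(1)}\le H^{-\alpha}$. The same holds for the denominator.

Now consider the tuples $(a_0,p_1,\dots,p_k,b_0,p_1^*,\dots,p_k^*)$ with pairwise coprime entries, with $p_i,p_i^*\in\mathcal P$, and with
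\[
a=a_0p_1\cdots p_k\le N/2<b=b_0p_1^*\cdots p_k^*\le N.
\]
For fixed distinct primes, $a_0$ and $b_0$ range over intervals of length at least $\sqrt N/2$, and a positive proportion of the pairs meet the coprimality conditions. So there are $\gg N^2$ tuples. Each pair $(a,b)$ arises from $O(1)$ of them.

Fix $a_0$, $b_0$, and the dyadic intervals of the primes. Apply Proposition \ref{prop:equal} with $y=u(a_0)/v(b_0)$ and $\beta_i=u(p_i)/v(p_i^*)$. Summing over the fixed data, we see that all but $O(N^2(\log N)^{2k}H^{-\alpha/11})$ of the tuples have $L(u(a)/v(b))\gg\log N$. Hence $\sum_{i\le x}L(F(r_i))\gg x\log x$. Part (1) follows from Theorem \ref{thm:main} with $f(n)=n$.

In (2), the numerator of $u(p)/v(p)$ determines $u(p)$ up to $O(1)$ choices, and the denominator does the same for $v(p)$. So $u/v$ is admissible, and $\beta_i=u(p_i)/v(p_i)$ satisfies the hypothesis of Proposition \ref{prop:equal}. There are $\gg N$ tuples $(n_0,p_1,\dots,p_k)$ with pairwise coprime entries, $p_i\in\mathcal P$, and product at most $N$. The argument just given shows that
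\[
\sum_{n\le N}L(u(n)/v(n))\gg N\log N.
\]
Each term is $O(\log N)$. Proposition \ref{prop:mult}, with $y=1$, gives $\sum_{n\le N}|\Delta_s(u(n)/v(n))|=o(N\log N)$. Lemma \ref{lem:concat} now proves (2).

For (3), let $k$ be the exponent in the statement. Put $b=b_j$, $N=b^{1/k}$ and $c=1/(16k)$, and let $N^{1-c}\le M\le N$. The number of $a<M$ prime to $b$ is
\[
M\varphi(b)/b+O(b^{o(1)})\gg M/\log\log b.
\]
All of these have $L(a^k/b)\ll\log N$. Apply Lemma \ref{lem:length}, and apply Proposition \ref{prop:mult} with $u(a)=a^k$ and $y=1/b$. For fixed $\epsilon$, all but $O(M/\sqrt{\log M})$ of these $a$ satisfy $L(a^k/b)\ge\frac1{16}\log N$ and $|\Delta_s(a^k/b)|\le\epsilon\log N$. So, as $j\to\infty$, the number of these fractions and the sum of their values of $|\Delta_s|$ are both little-oh of their total length, uniformly in $M$.

If instead $M<N^{1-c}$, then the fractions $a^k/b$ with $a<M$ have $O(N^{1-c}\log N)$ digits in all. This is negligible, since the fractions with denominator $b_{j-1}=b^{1-o(1)}$ have already supplied $N^{1-o(1)}$ digits. For the same reason any single fraction is negligible. Summing over denominators, we see that Lemma \ref{lem:concat} applies. \qed

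\section{Proof of Theorem \ref{thm:products}}

We may assume $\epsilon<1$. Choose the $m_i$ and $n_i$ uniformly and independently, and put $\beta_i=m_i/n_i$, which has height at most $H^2$. If $\beta_i$ has numerator $m$ in lowest terms, then $m_i\mid mn_i$. This has probability at most $H^{-\alpha+o(1)}$, and the same holds for the denominator. Proposition \ref{prop:equal}, with $y=1$ and with $H^2$ and $\alpha/3$ in place of $H$ and $\alpha$, gives the first assertion.

For the last assertion, fix $k$ and let $\gamma=\langle0;1,1,1,\dots\rangle$. Let each $\mathcal A_i$ consist of the integers within $H^\alpha$ of $\gamma^{1/k}H$, and let each $\mathcal B_i$ consist of the integers in $[H-2H^\alpha,H]$. Every resulting $z$ equals $\gamma+O(H^{\alpha-1})$, so it begins with $\gg\log H$ digits equal to $1$. Also $L(z)\ll\log H$. If $s$ is a run of ones, it follows that $A_s(z)/L(z)\ge c(k,\alpha)>0$ for all large $H$. But $\mu(C_s)$ tends to $0$ as the run gets longer, so the conclusion fails for suitable $s$ and $\epsilon$. \qed

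\end{document}
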